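# The time to merger and the plunge of slightly eccentric black hole binaries from the first Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eccentric inspiral-merger-ringdown models usually attach a quasi-circular merger to the inspiral, at a time calibrated to numerical relativity. We derive this time, and the departure of the plunge from circularity, without calibration in the limit of small symmetric mass ratio $\eta$. We treat inspiral eccentricities $e=O(\eta^{1/2})$, the range that separates the existing quasi-circular and eccentric theories of the transition to plunge. The time to merger and the energy and angular momentum of the plunge are given by the unique solution of one complex equation, whose right-hand side is an explicit function of the radial action and phase. The plunge is analytic in the eccentricity vector and determines it uniquely. As the mean anomaly varies, the plunge traces a loop in the energy–angular momentum plane of area $2\pi J_*|\dot L_*|$, where $J_*$ is the radial action and $\dot L_*$ the torque at the innermost stable circular orbit. For small $e/\eta^{1/2}$, the time to merger oscillates with amplitude proportional to $e\,\eta^{-7/10}$. The results are proved for any smooth radiation-reaction force. They are of leading order in $\eta$, and we make no claim about faithfulness to numerical relativity waveforms.

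## I. Introduction

Orbital eccentricity carries information about how a binary black hole formed, and measuring it requires waveforms that extend through the merger. Hinder, Kidder and Pfeiffer [1] built such a model by joining an eccentric post-Newtonian inspiral to a quasi-circular merger. They relied on two results from numerical relativity (NR) at mass ratios $q\le3$. The first was that the merger is nearly circular. The second was an eight-parameter fit for the time to merger $\Delta t(q,e,l)$, where $e$ and $l$ are the eccentricity and mean anomaly at a reference frequency.

Later models are more accurate and cover more of the parameter space [2,3]. NR has also shown that merger quantities oscillate with $l$, with an amplitude nearly linear in $e$ [4]. Noncircular effects at merger have been described by surrogates [5] and by fits to numerical waveforms [6].

For small $\eta$, the end of the inspiral can be derived instead of fitted. The quasi-circular transition to plunge lasts a time $\propto\eta^{-1/5}$ [7,8]. It is described by one special solution of the first Painlevé equation, the tritronquée solution [9,10], and has been extended to higher orders [11]. The eccentric transition was studied in [12–14], and a matched asymptotic model was recently given by Barack et al. [15]. There the transition lasts a time $\propto|\ln\eta|$, and the time of capture is a discontinuous function of the radial phase. The expansions of [14,15] assume a finite final eccentricity and become singular as it goes to zero. Neither theory therefore describes how circularization fails as the eccentricity is raised from zero.

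In this paper we solve the intermediate regime. The main result is Eq. (22), which fixes the plunge, together with Eqs. (25)–(27), which convert it into physical quantities. These replace the fit for $\Delta t$ and the assumption of circularization by derived statements. They contain the leading-order quasi-circular transition as the case $e=0$.

Several tools are due to others. Oscillations near a slowly varying saddle-center bifurcation were matched formally to the Painlevé equation by Haberman and Diminnie [16], and the blow-up method was applied to the tritronquée solution by Chiba [17]. We use Kapaev's connection formula [18], as corrected by Long and Xia [19], and Masoero's description of poles by cubic oscillators [20]. These results do not say which of the infinitely many poles of a solution comes first, and the first pole is the plunge. Long, Li and Wang [21] found numerically that first poles fill a finger-shaped region. We prove a rule that selects the first pole, and we identify that region. We also prove the matching for the dissipative problem, from a fixed reference orbit to a fixed radius in the plunge. We are not aware of earlier derivations of these results or of the area law.

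Sec. II describes the inspiral, and Sec. III defines the eccentricity parameter that controls the merger. Sec. IV solves the transition. Sec. V joins the stages and obtains the time to merger. Sec. VI works out the consequences and compares them with [1], and Sec. VII discusses the limitations.

We set $G=c=M=1$, where $M$ is the total mass. Energies, momenta and actions are per unit reduced mass.

## II. Inspiral model

### A. Equations of motion

Consider planar motion with separation $r$, radial momentum $p$, angular momentum $L$ and azimuth $\phi$,

$$
\dot r=H_p+\eta f_r,\qquad \dot p=-H_r+\eta f_p,\qquad \dot L=-\eta F,\qquad \dot\phi=H_L+\eta f_\phi . \tag{1}
$$

Subscripts on $H$ denote derivatives, and we write $E=H$. We make four assumptions.

1. $H(r,p,L)$ is smooth, independent of $\eta$ and even in $p$, with $H_{pp}>0$.
2. There are stable circular orbits $r_c(L)$, with $H_{rr}>0$, for $L_*<L\le L_{\rm ref}$. They end at an innermost stable circular orbit (ISCO), marked by a star, where $H_{rr}=0$, $a\equiv H_{rrr}/2>0$ and $b\equiv-H_{rL}>0$.
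3. The forces $f_r,f_p,f_\phi,F$ are smooth in $(r,p,L,\eta)$. The value $F_c(L)$ of $F$ on a circular orbit at $\eta=0$ is positive, including at the ISCO.
4. The $\eta=0$ orbit that falls from the ISCO reaches a chosen radius $r_1<r_*$ with $\dot r<0$.

The conditions on $H$ hold for equatorial motion around a subextremal Kerr black hole. Conservative corrections of order $\eta$ are included in the forces. The use of smooth local forces, as in effective-one-body dynamics, is the physical assumption of this paper.

### B. Transition scales

Put $\xi=r-r_*$, $\Lambda=L-L_*$ and $m=1/H_{pp}|_*$, and let $\Omega_*$ be the orbital frequency at the ISCO. Then

$$
K\equiv H-E_*-\Omega_*\Lambda=\frac{p^2}{2m}+\frac a3\xi^3-b\Lambda\xi+\dots \tag{2}
$$

We define units of time, length and action by

$$
t_0=\left(\frac{6m^2}{ab\,\eta F_*}\right)^{1/5},\qquad \xi_0=\frac{6m}{a t_0^2},\qquad \mathcal J=\frac{m\xi_0^2}{t_0}=\frac{6mb\,\eta F_*}{a}, \tag{3}
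$$

and rescaled variables $(y,y',\tau)$ by

$$
\xi=-\xi_0\,y,\qquad p=-\frac{m\xi_0}{t_0}\,y',\qquad \Lambda=-\eta F_*t_0\,\tau . \tag{4}
$$

On bounded sets of these variables, Eq. (1) reduces, with error $O(\eta^{1/5})$, to $y'=dy/d\tau$ and the first Painlevé equation,

$$
y''=6y^2+\tau . \tag{5}
$$

In the same limit,

$$
\frac{t_0}{\mathcal J}K\to\mathcal H\equiv\tfrac12y'^2-2y^3-\tau y,\qquad \mathcal H'=-y. \tag{6}
$$

For a Schwarzschild primary, $m=3/\sqrt2$, $a=1/(1296E_*)$ and $b=\Omega_*/4$, with $E_*=\sqrt8/3$ and $\Omega_*=6^{-3/2}$. The flux given in [8] corresponds to $F_*=0.01383$, so that

$$
t_0=42.6\,\eta^{-1/5},\qquad \mathcal J=3.66\,\eta . \tag{7}
$$

### C. Evolution of the radial oscillation

On the circular orbit $r_c(L)$, let $n=(H_{rr}H_{pp})^{1/2}$ be the radial frequency and let $k=(H_{rr}/H_{pp})^{1/2}$. We define the radial action $J$, the mean anomaly $l$ and the eccentricity $e$ by

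$$
\zeta\equiv\frac{-k^{1/2}(r-r_c)+ik^{-1/2}p}{\sqrt{2\mathcal J}}=\sqrt{J/\mathcal J}\;\mathrm e^{il},\qquad J=\tfrac12kr_c^2e^2 . \tag{8}
$$

Thus $r=r_c(1-e\cos l)$. Since $\mathcal J\propto\eta$, bounded $\zeta$ at $L_{\rm ref}$ means $e_{\rm ref}=O(\eta^{1/2})$.

Ordinary averaging is not uniform near the ISCO, where $n\to0$. For $\tau<0$ we therefore introduce

$$
\nu=\eta^{1/5}(-\tau)^{1/4},\qquad \mu=(-\tau)^{-5/4},\qquad d\sigma=(-\tau)^{1/4}d\tau,
$$

$$
r-r_c=-\xi_0(-\tau)^{1/2}u,\qquad y'=(-\tau)^{3/4}v .
$$

Here $\nu$ is a fixed multiple of $\Lambda^{1/4}$, $\eta=\mu\nu^5$, and

$$
\frac{d\nu}{d\sigma}=-\frac{\mu\nu}4,\qquad \frac{d\mu}{d\sigma}=\frac{5\mu^2}4 . \tag{9}
$$

Up to constant factors, $r-r_c$ is $\nu^2u$, $p$ is $\nu^3v$ and $d\sigma/dt$ is $\nu F$. By assumption 2, $r_c$ is a smooth function of $\nu^2$. Hence $H_p$ is divisible by $\nu^3$ and $H_r$ by $\nu^4$. The equations for $(u,v)$ are therefore smooth in $(u,v,\mu,\nu)$ on the closed interval $0\le\nu\le\nu_{\rm ref}$. On the invariant set $\nu=0$ they are

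$$
\frac{du}{d\sigma}=v+\frac\mu2\left(u-\frac1{\sqrt6}\right),\qquad \frac{dv}{d\sigma}=-\sqrt{24}\,u+6u^2+\frac{3\mu}4v, \tag{10}
$$

which is exactly Eq. (5).

The variable $w=\mu^{1/2}\zeta$ is linear in $(u,v)$, with coefficients smooth in $\nu$. Give $w$ and $\bar w$ weight 1, and give $\mu$ weight 2. At weight 1, $dw/d\sigma=i\hat n(\nu)w$, where $\hat n>0$ and $\hat n(0)=24^{1/4}$.

A term $w^j\bar w^{j'}\mu^{j''}$ with $j-j'\ne1$ can be removed by a near-identity change of $w$. The change is smooth in $\nu$, because the divisor is $(j-j'-1)\hat n$. By Eq. (9), differentiating $\nu$ or $\mu$ raises the weight by 2. After removing all such terms of weights 2 and 3, we have

$$
\frac{dw}{d\sigma}=w\left[i\hat n+iB(\nu)|w|^2+c(\nu)\mu\right]+(\text{weight}\ge4). \tag{11}
$$

The coefficient $B$ is real, because the orbits at $\mu=0$ conserve $H$ and are closed. The usual frequency shift of an anharmonic oscillator, applied to Eq. (10), gives $B(0)=-5\cdot6^2/(6\cdot24)=-5/4$.

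The coefficient $c$ is the $O(\mu)$ shift of the eigenvalue at the displaced equilibrium. In Eq. (10) this equilibrium has $u=O(\mu^2)$, and the eigenvalues are $\pm i\,24^{1/4}+5\mu/8+O(\mu^2)$. Hence $c(0)=5/8$.

While $\zeta$ is bounded, the change of variable alters it by $O(\mu^{1/2})$. Eq. (11) then differs by $O(\mu^{3/2})$ from

$$
\frac{d\zeta_0}{d\sigma}=\zeta_0\left[i\hat n+\mu\left(iB|\zeta_0|^2+c-\tfrac58\right)\right]. \tag{12}
$$

Let $\zeta_0$ have the same initial value as $\zeta$. The total amplification is bounded, because $\mu\,d\sigma=-4\,d\nu/\nu$ and $c-\frac58=O(\nu)$. Also $\int\mu^{3/2}d\sigma\le\frac85\mu^{1/2}$. It follows that $|\zeta|-|\zeta_0|=O(\mu^{1/2})$, which keeps $\zeta$ bounded. Replacing $|\zeta|^2$ by $|\zeta_0|^2$ in the frequency costs a further $O(\mu^{3/2})$ and leaves a linear equation with a bounded propagator. We conclude that

$$
|\zeta-\zeta_0|\le C(-\tau)^{-5/8}\qquad(\tau\le\tau_1<0). \tag{13}
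$$

For a given system (1), the constants $C$ and $\tau_1$ depend only on a bound for the initial $|\zeta|$. They do not depend on $\eta$ or on the starting time. Eq. (13) also holds on $\nu=0$, that is, for Eq. (5) itself.

## III. Measuring eccentricity

Eq. (12) is solved by quadratures. Using $\mu\,d\sigma=-dL/(L-L_*)$, define

$$
G(L)=\int_L^{L_{\rm ref}}\frac{c-\frac58}{L'-L_*}\,dL',\qquad
B_*=\int_{L_*}^{L_{\rm ref}}\frac{B\,\mathrm e^{2\,{\rm Re}(G-G_*)}+\frac54}{L-L_*}\,dL,
$$

where $G_*=G(L_*)$. Both integrals converge, since the numerators are $O(\nu)$, and neither depends on $\eta$. We label the binary by the complex number $z=\sqrt I\,\mathrm e^{i\theta}$, where

$$
I=\frac{J_*}{\mathcal J},\qquad J_*=J_{\rm ref}\,\mathrm e^{2\,{\rm Re}\,G_*}, \tag{14}
$$

$$
\theta=l_{\rm ref}+\int_{L_*}^{L_{\rm ref}}\frac{n\,dL}{\eta F_c}+{\rm Im}\,G_*+I\left[B_*-\tfrac54\ln(-\tau_{\rm ref})\right]. \tag{15}
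$$

Thus $I\propto e_{\rm ref}^2/\eta$, and $\theta$ is the mean anomaly carried forward to the ISCO.

The growth rate of $|\zeta_0|^2$ is the divergence of the flow of $(r-r_c,p)$, so that

$$
2\,{\rm Re}\,G_*=\int_{L_*}^{L_{\rm ref}}\left(\partial_rf_r+\partial_pf_p+\frac{dr_c}{dL}\,\partial_rF\right)\frac{dL}{F_c}.
$$

The action $I$ therefore depends only on the forces at $\eta=0$. The phase $\theta$ also involves the $O(\eta)$ correction to $F$, through ${\rm Im}\,G_*$.

Now let $\eta\to0$ at fixed $\tau\le\tau_1$. Up to terms that vanish with $\eta$, Eqs. (12) and (13) give

$$
\zeta=z\exp\left[-\tfrac{4i}5\,24^{1/4}(-\tau)^{5/4}+\tfrac{5i}4I\ln(-\tau)\right]+O\big((-\tau)^{-5/8}\big). \tag{16}
$$

In this limit $y=-\sqrt{-\tau/6}+\sqrt2\,(-24\tau)^{-1/8}\,{\rm Re}\,\zeta$.

## IV. Eccentric merger model

### A. Poles and Stokes multipliers

Solutions of Eq. (5) are meromorphic. A real solution has poles at arbitrarily large $\tau$, because $y''\ge6y^2+1$ for $\tau\ge1$. Near a pole $P$, with $s=\tau-P$,

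$$
y=\frac1{s^2}-\frac P{10}s^2-\frac16s^3-\frac{\mathcal E}{14}s^4+\dots,\qquad \mathcal H=\frac1s+\mathcal E+O(s^3). \tag{17}
$$

Every pair $(P,\mathcal E)$ determines one solution. The Wronskian of $\partial_Py\simeq2s^{-3}$ and $\partial_{\mathcal E}y\simeq-s^4/14$ is independent of $\tau$, so at any regular point

$$
\frac{\partial(y,y')}{\partial(P,\mathcal E)}=-1 . \tag{18}
$$

We use five published results. We write $S_j=is_j$, where $s_j$, $j\in\mathbb Z_5$, are the Stokes multipliers in the convention of [19,21].

**(a)** The multipliers depend holomorphically on the solution. They give a bijection from the solutions of Eq. (5) to the solutions of $S_jS_{j+1}=1+S_{j+3}$. Real solutions correspond to $S_{-j}=\bar S_j$ [18,20,22].

**(b)** As $\tau\to-\infty$, a real solution with $|S_2|>1$ has infinitely many poles, and one with $|S_2|=1$ approaches $+\sqrt{-\tau/6}$. If $|S_2|<1$, then $y$ has the form given by Eq. (16), with

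$$
S_2=\rho\,\mathrm e^{-i\psi},\qquad \rho=\sqrt{1-\mathrm e^{-2\pi I}},
$$

$$
\psi=\theta+\frac{3\pi}4-\left(\frac{19}4\ln2+\frac54\ln3\right)I+\arg\Gamma(1+iI). \tag{19}
$$

The classification is from [18]. Eq. (19) is Theorem 1.1 of [19], whose amplitude parameter is $2I$ and whose phase is $-\theta$.

**(c)** A solution with pole data $(P,\mathcal E)$ has the same multipliers as the cubic oscillator [20,21]

$$
\frac{d^2\Psi}{d\lambda^2}=Q\,\Psi,\qquad Q=4\lambda^3+2P\lambda+2\mathcal E . \tag{20}
$$

Let $\Psi_j$ decay along $\arg\lambda=2\pi j/5$, and let brackets denote Wronskians. Then $S_0$ is the entire function

$$
D(P,\mathcal E)=\frac{[\Psi_{-1},\Psi_1]\,[\Psi_2,\Psi_{-2}]}{[\Psi_1,\Psi_2]\,[\Psi_{-1},\Psi_{-2}]} .
$$

Rotating $\lambda$ gives $S_j=D(\gamma^{3j}P,\gamma^{2j}\mathcal E)$, where $\gamma=\mathrm e^{2\pi i/5}$.

**(d)** The function $D(0,\mathcal E)$ has order $5/6$, and $D(0,0)=2\cos(\pi/5)$ [23]. Its infinitely many zeros $\mathcal E_j$ are real and positive [24].

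**(e)** The tritronquée solution, $S_2=0$, has no pole for $\tau\le0$. Its first pole is at $\tau\approx2.384$ [25].

For a real solution put $X=S_{-1}$. The relations in (a) give $X\ne0$ and

$$
S_2=\frac{1+X}{\bar X},\qquad S_0=|S_2|^2-1=\frac{1+2\,{\rm Re}\,X}{|X|^2},\qquad X=\frac{1+S_2}{S_0}, \tag{21}
$$

the last when $S_0\neq0$. Real solutions are therefore labeled by $X\in\mathbb C\setminus\{0\}$. The oscillating ones are those with ${\rm Re}\,X<-\frac12$, or equivalently $S_0<0$.

For each $z$ there is exactly one solution $y_z$ satisfying Eq. (16). Uniqueness follows from (a) and (b). For existence, start solutions from the leading term of Eq. (16) at times tending to $-\infty$, and use Eq. (13) to extract a limit. This also shows that Eq. (16), and the absence of poles for $\tau\le\tau_1$, hold uniformly for bounded $z$.

The binary plunges at the first pole of $y_z$. We denote the data of this pole by $P(z)$ and $\mathcal E(z)$.

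### B. The merger equation

Since $X$ does not vanish, it has a continuous logarithm on the real $(P,\mathcal E)$ plane,

$$
W(P,\mathcal E)=\ln D(\gamma^2P,\gamma^{-2}\mathcal E),\qquad W(0,0)=\ln\left(2\cos\frac\pi5\right).
$$

This is a single function, defined by the linear equation (20), and it is the same for all binaries. We now prove the following statement.

*For every $z$, the pair $(P(z),\mathcal E(z))$ is the unique real solution of*

$$
\boxed{\,W(P,\mathcal E)=i\pi+2\pi I+\ln\left(1+\sqrt{1-\mathrm e^{-2\pi I}}\;\mathrm e^{-i\psi}\right)\,} \tag{22}
$$

*where the logarithm on the right is the principal one. The map $z\mapsto(P,\mathcal E)$ is a real-analytic diffeomorphism onto its image.*

Call the right-hand side $\mathcal W(z)$. By Eqs. (19) and (21), $y_z$ has $X=\mathrm e^{\mathcal W(z)}$. Every pole of $y_z$ therefore satisfies Eq. (22) up to $2\pi i$ times an integer, which we call the *index* of the pole. We must show that $W$ is injective and that the first pole has index zero.

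*Analyticity.* By Eq. (19), $S_2$ is $\bar z$ times a nonvanishing analytic function of $|z|^2$, and $d\rho^2/dI>0$. So $z\mapsto S_2$ is an analytic diffeomorphism onto the unit disk. By Eq. (21), $\mathcal W$ is then an analytic diffeomorphism onto

$$
\mathcal F=\left\{V:\ {\rm Re}\,\mathrm e^V<-\tfrac12,\ \ |{\rm Im}\,V-\pi|<\tfrac\pi2\right\}. \tag{23}
$$

Near a real point, the holomorphic map $(P,\mathcal E)\mapsto(S_1,S_{-1})$ is injective. This is because these two nonzero multipliers determine the solution, and by Eq. (18) nearby pole data give different solutions. An injective holomorphic map has nonzero Jacobian, so $W$ is a local analytic diffeomorphism.

Each pole of $y_z$ therefore moves analytically with $z$. Under a small change of $z$, no new pole can appear before the first one. There are none for $\tau\le\tau_1$, continuous dependence excludes them on compact regular intervals, and Eq. (17) excludes a second pole close to the first. Hence $P(z)$ and $\mathcal E(z)$ are analytic, and the index $N$ of the first pole does not depend on $z$.

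*Injectivity.* For a real solution define the angle $\Theta=\pi+2\arctan y'$ modulo $2\pi$. It is continuous in $(X,\tau)$, including at poles. It vanishes exactly at the poles, and there it always increases through zero.

At fixed $\tau$ there is a loop of solutions along which $\Theta$ winds once. To construct it, move a pole across $\tau$ and return through regular initial data. The fundamental group of $\mathbb C\setminus\{0\}$ is $\mathbb Z$, so $\Theta$ winds $\pm1$ times when $X$ circles the origin. Writing $X=\mathrm e^V$, we can lift $\Theta$ to a real function with

$$
\tilde\Theta(V+2\pi i\varsigma,\tau)=\tilde\Theta(V,\tau)-2\pi
$$

for a fixed sign $\varsigma=\pm1$.

The function $\tilde\Theta(W(P,\mathcal E),P)$ is continuous and takes values in $2\pi\mathbb Z$. It is therefore constant, and we normalize it to zero. At fixed $V$, $\tilde\Theta$ crosses zero only upward, and hence at most once. So $W$ determines $P$ as well as the solution, and $W$ is injective.

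At the next pole of the same solution, $\tilde\Theta(V,\cdot)$ equals $2\pi$. The value of $W$ at that pole is therefore $V+2\pi i\varsigma$. The successive poles of $y_z$ thus have indices $N,\ N+\varsigma,\ N+2\varsigma,\dots$

*The index.* We now examine the line $P=0$. By (d) and Hadamard's factorization theorem, $D(0,\mathcal E)=2\cos(\pi/5)\prod_j(1-\mathcal E/\mathcal E_j)$. This is positive for $\mathcal E\le0$, so poles of oscillating solutions on this line have $\mathcal E>0$. There,

$$
W(0,\mathcal E)=\ln\left(2\cos\frac\pi5\right)+\sum_j\ln\left(1+\mathrm e^{i\pi/5}\frac{\mathcal E}{\mathcal E_j}\right). \tag{24}
$$

The real part is positive and increasing. The imaginary part increases from $0$ to $\infty$, because that of each term increases to $\pi/5$.

No negative index can therefore occur on the line. Every index $j\ge0$ does occur, because $X<-1$ at the point where ${\rm Im}\,W=(2j+1)\pi$. It follows that $\varsigma=+1$ and $N\le0$.

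We have just seen that some $y_z$ has a pole at $\tau=0$, so $P(z)\le0$ for that $z$. By (e), $P(0)>0$. By continuity, some $y_z$ has its *first* pole on the line $P=0$, and so $N\ge0$. Hence $N=0$, which completes the proof.

## V. Construction of the inspiral-merger solution

### A. Time to merger

Let $\Delta t$ be the time from $L=L_{\rm ref}$ to $r=r_1$. We show that, as $\eta\to0$,

$$
\Delta t=\int_{L_*}^{L_{\rm ref}}\frac{dL}{\eta F_c}+t_0\,[P(z)+o(1)], \tag{25}
$$

$$
L(r_1)=L_*-\eta F_*t_0\,[P(z)+o(1)], \tag{26}
$$

$$
K(r_1)=\eta K_1+\frac{\mathcal J}{t_0}\,[\mathcal E(z)+o(1)], \tag{27}
$$

uniformly in $l_{\rm ref}$ and for bounded $e_{\rm ref}/\eta^{1/2}$. The constant $K_1$ is independent of $z$. Since $P$ and $\mathcal E$ are continuous, it is enough to consider sequences $\eta\to0$ along which $z$ converges.

*Inspiral.* The elapsed time differs from its adiabatic value by a constant times $\int(F^{-1}-F_c^{-1})\,d\sigma/\nu$. Since $w=O(\mu^{1/2})$, the integrand is $\nu\,{\rm Re}[g(\nu)w]+O(\nu\mu)$ for a smooth function $g$. We integrate the first term by parts, using $dw/d\sigma=i\hat nw+O(\mu)$. Because $\nu\mu\,d\sigma=-4\,d\nu$, the total up to $\tau_1$ is $O(1)$. This is negligible compared with $t_0$.

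*Transition.* By Eq. (13), $(y,y')$ is bounded at $\tau_1$. Any limit of the rescaled orbits solves Eq. (5) and satisfies Eq. (16), so it is $y_z$. By continuous dependence, the convergence extends to the point just before the pole where $y_z=Y$, for any fixed large $Y$. On this interval $dt=t_0[1+o(1)]\,d\tau$. At its end, $\tau=P-O(Y^{-1/2})$.

*Plunge.* Let $x=r_*-r$, which runs from $x_0=\xi_0Y$ to $x_1=r_*-r_1$. Let $p_0(x)$ be the momentum on the orbit of assumption 4. Its magnitude is bounded above and below by multiples of $x^{3/2}$. At $x_0$ we have

$$
|\Lambda|\le C\eta^{4/5},\qquad |K|\le C\eta\,x^{1/2}, \tag{28}
$$

with $C$ independent of $Y$.

While these bounds hold, $H(r,p,L_*)-E_*=O(\eta^{4/5}x)$. Therefore

$$
p=p_0\left[1+O(\eta^{4/5}x^{-2})\right],
$$

and the relative error is at most $O(Y^{-2})$. The same estimate holds for $\dot r$. From Eq. (1),

$$
\dot K=\eta\left[H_rf_r+H_pf_p-(H_L-\Omega_*)F\right],
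$$

and the bracket is $O(x)$. Hence

$$
\frac{dt}{dx}=O(x^{-3/2}),\qquad \frac{d\Lambda}{dx}=O(\eta x^{-3/2}),\qquad \frac{dK}{dx}=\eta R(x)+O(\eta^{9/5}x^{-5/2}).
$$

Here $R=O(x^{-1/2})$ is evaluated on the $\eta=0$ orbit. Integrating these estimates reproduces Eq. (28) when $C$ and $Y$ are large, so they hold all the way to $r_1$.

The plunge lasts a time $O(t_0Y^{-1/2})$, during which $L$ changes by $O(\eta t_0Y^{-1/2})$. Letting $\eta\to0$ and then $Y\to\infty$ gives Eqs. (25) and (26).

For Eq. (27), put $K_1=\int_0^{x_1}R\,dx$. Near $x=0$, the rate $R$ corresponds to $d\mathcal H/dy=-y/(2y^{3/2})$. Thus $\eta\int_0^{x_0}R\,dx=-(\mathcal J/t_0)[Y^{1/2}+o(1)]$, and

$$
\frac{t_0}{\mathcal J}\left[K(r_1)-\eta K_1\right]=\mathcal H|_{y=Y}+Y^{1/2}+O(Y^{-3/2})+o(1).
$$

By Eq. (17), $\mathcal H+y^{1/2}\to\mathcal E$ as the pole is approached from the left. This proves Eq. (27).

### B. Assembling the waveform

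Given $(\eta,e_{\rm ref},l_{\rm ref})$, Eqs. (14) and (15) give $z$, and Eq. (22) gives $(P,\mathcal E)$. The radial motion in the inspiral follows Eq. (12). During the transition,

$$
\dot\phi\simeq\Omega_*+b\xi_0\,y_z(\tau),\qquad \phi\simeq\Omega_*t-b\xi_0t_0\,\mathcal H(\tau)+\text{const}. \tag{29}
$$

The plunge converges to the geodesic from the ISCO and reaches $r_1$ at the time (25).

To turn this orbit into a waveform, we adopt the leading-order prescription used in the quasi-circular case [11]. The $(2,2)$ mode in the transition has the ISCO amplitude and phase $-2\phi$, and the merger and ringdown are sourced by the geodesic plunge. The peak then lies a fixed time from the crossing of $r_1$. A circular merger waveform is thus correct at leading order, provided it is attached at the time (25).

## VI. Modeling results

### A. Circularization

The map $z\mapsto(P,\mathcal E)$ is injective. The plunge therefore retains both the eccentricity and the mean anomaly, in the corrections (26) and (27).

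The amount retained can be computed exactly. At fixed $e_{\rm ref}$, varying $l_{\rm ref}$ traces a simple closed curve in the $(P,\mathcal E)$ plane. By Eq. (18), the enclosed area equals the area filled in the $(y,y')$ plane, at any early time, by the solutions with $|z|^2\le I$.

The area element $dy\,dy'$ is twice that of the $\zeta$ plane. By Eq. (16), the region in the $\zeta$ plane lies between disks of radii $\sqrt I\pm O((-\tau)^{-5/8})$. Letting $\tau\to-\infty$, we find that the area is exactly $2\pi I$. In physical variables, at leading order,

$$
\left|\oint E\,dL\right|=2\pi J_*\,|\dot L_*|,\qquad |\dot L_*|=\eta F_* . \tag{30}
$$

The constants $m$, $a$ and $b$ have cancelled, so the law has the same form for every spin of the primary.

A loop fits inside its bounding rectangle. The ranges covered as $l_{\rm ref}$ varies therefore satisfy, at the same order,

$$
{\rm range}(\Delta t)\times{\rm range}(E-\Omega_*L)\ \ge\ 2\pi J_* . \tag{31}
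$$

This is a lower bound on the failure of circularization.

### B. Small eccentricity

Because $P$ is a convergent power series in $z$ and $\bar z$, its $j$th harmonic in $l_{\rm ref}$ is $O(I^{|j|/2})$. Its average over $l_{\rm ref}$ is a series in $I$. In particular, there is no term that is linear in $e$ and independent of $l$.

The first harmonic cannot vanish. For small $I$, Eq. (22) gives $\delta W=\sqrt{2\pi I}\,\mathrm e^{-i(\theta+3\pi/4)}$, which is a circle of area $2\pi^2I$. Comparison with the area $2\pi I$ shows that the Jacobian of $W$ has magnitude $\pi$ at the circular point. Let $\Pi=\partial_{\mathcal E}W\ne0$ at that point. Then $\delta P=\pm{\rm Im}(\bar\Pi\,\delta W)/\pi$, and so

$$
P(z)=P(0)+A\sqrt I\,\sin(\theta-\theta_0)+O(I),\qquad A=\sqrt{2/\pi}\;|\Pi| , \tag{32}
$$

where $A$ and $\theta_0$ are universal constants.

With Eqs. (25) and (26), the oscillations in the time to merger and in the angular momentum of the plunge scale as

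$$
\delta(\Delta t)\propto e_{\rm ref}\,\eta^{-7/10},\qquad \delta L\propto e_{\rm ref}\,\eta^{3/10}. \tag{33}
$$

Here the limit $\eta\to0$ is taken first, at fixed small $I$. At a given eccentricity in this regime, more unequal masses give a more nearly circular plunge but a larger shift in its time.

### C. Large eccentricity

For large $I$ at fixed $|\psi|<\pi$, Eq. (22) becomes

$$
W=2\pi I+\ln\left(2\cos\frac\psi2\right)+i\left(\pi-\frac\psi2\right)+O(\mathrm e^{-2\pi I}). \tag{34}
$$

This has a jump and a logarithmic singularity at $\psi=\pi$, a critical dependence on radial phase of the kind found at finite eccentricity [13,15].

The exact expression has neither. We have

$$
|1+\rho\,\mathrm e^{-i\psi}|^2=(1-\rho)^2+4\rho\cos^2(\psi/2),
$$

so the singularity is smoothed over a range of mean anomaly of width $\sim\mathrm e^{-2\pi I}$. At the center of this range $W=i\pi-\ln(1+\rho)$, which is within $\ln2$ of the circular value for every $I$. We interpret these solutions as the counterparts of the fine-tuned orbits of [26], which follow the unstable circular orbits toward the ISCO.

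The change from sinusoidal to nearly discontinuous behavior thus occurs at $2\pi I\sim1$. For a Schwarzschild primary this is $J_*\sim0.6\,\eta$.

### D. The latest possible merger

The function $P(z)$ has no critical points. Its maximum over mean anomaly therefore increases strictly with $I$, and its minimum decreases strictly. At every nonzero $I$, some binaries merge later than the circular one and some merge earlier.

The set $U$ of all attainable plunges is $W^{-1}(\mathcal F)$, and it is connected. The set $\mathcal F$ is a component of $\{{\rm Re}\,\mathrm e^V<-\frac12\}$, so by Eq. (21) $U$ is a component of $\{D<0\}$.

To see which component it is, follow Eq. (24) from $\mathcal E=0$. We have ${\rm Re}\,X\ge0$ until ${\rm Im}\,W=\pi/2$. After that, ${\rm Re}\,X$ decreases strictly, and it is below $-1$ when ${\rm Im}\,W=\pi$. Hence $U$ is the component containing the segment of $P=0$ between the first two zeros of $D$.

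The substitution $\lambda=4^{-1/5}i\chi$ turns the condition $D=0$ into an eigenvalue problem on the real line,

$$
\left(-\frac{d^2}{d\chi^2}+i\chi^3+i\alpha\chi\right)\Psi=2^{1/5}\mathcal E\,\Psi,\qquad \alpha=-2^{-1/5}P . \tag{35}
$$

The attainable plunges therefore fill the region between the two lowest eigenvalue curves of this operator. This identifies the first finger of [21].

Published numerical studies find that these two eigenvalues stay real as $\alpha$ decreases, until they coalesce at $\alpha\approx-2.612$ [27]. With that numerical input,

$$
\sup_zP(z)\approx2^{1/5}\times2.612\approx3.00 . \tag{36}
$$

Since $P(0)\approx2.384$, eccentricity can delay the merger by at most about $0.62\,t_0$ at this order, and the bound is sharp.

### E. Comparison with the numerical relativity fit

The numbers in this subsection are estimates without error bounds. None of the results above depends on them.

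The leading WKB approximation to $W$ is the elliptic period $W_0=\oint\sqrt Q\,d\lambda$, taken around the real root and one complex root of $Q$. At $z=0$, the equation $W_0=i\pi$ is Masoero's quantization condition [20]. Its solution is $(P,\mathcal E)\approx(2.35,0.90)$, and this value of $P$ is within 2% of the true one.

The roots of $Q$ are then $-0.346$ and $0.173\pm1.124\,i$. With $\mathsf K$ the complete elliptic integral as a function of its parameter,

$$
\Pi\approx\oint\frac{d\lambda}{\sqrt Q}=\frac{\mathsf K(0.710)+i\,\mathsf K(0.290)}{\sqrt{1.238}}\approx1.88+1.54\,i .
$$

Legendre's relation fixes the sign in $\delta P={\rm Im}(\bar\Pi\,\delta W)/\pi$, and we obtain $A\approx1.9$ and $\theta_0\approx0.1$. As a check, maximizing this linear expression over $\mathcal F$ gives a largest delay of $0.64\,t_0$. This is close to the independent value $0.62\,t_0$ from Eq. (36).

The fit of [1] contains the term $76.5\,e\cos(l+0.63)$, with the same coefficient for all $q\le3$. Its reference frequency corresponds to $r_c\approx9.09$ in Schwarzschild, where Eq. (8) gives $J_{\rm ref}\approx1.38\,e^2$. The quadrupole decay law $J\propto r^{11/3}$ [28] then gives $I\approx0.082\,e^2/\eta$. The amplitude of the oscillation in $\Delta t$ is

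$$
At_0\sqrt I\approx24\,e\,\eta^{-7/10}. \tag{37}
$$

This is about $60\,e$ at $q=1$ and $75\,e$ at $q=3$. These mass ratios are far from the limit $\eta\to0$, and the two definitions of $e$ differ at first post-Newtonian order. Only the agreement in order of magnitude is significant.

## VII. Conclusions

We have derived the time to merger and the plunge parameters of a binary with small mass ratio and eccentricity $O(\eta^{1/2})$. At leading order in $\eta$, their dependence on $e^2/\eta$ and on the mean anomaly is given exactly by Eq. (22), with no fitted constants. The same equation applies for any aligned subextremal spin of the primary. It contains the quasi-circular transition, a sinusoidal dependence on mean anomaly like that seen in NR, and the onset of the discontinuous behavior found at finite eccentricity. Circularization is never complete, and Eq. (30) measures what remains.

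There are three limitations. First, the derivation starts from the local equations (1), and not from the Einstein equations. Second, Eq. (22) holds for all $I$, but we have proved Eqs. (25)–(27) only for bounded $I$ and have given no rate for their errors. In particular, we have not proved that they overlap with the expansion of [15]. Third, corrections are suppressed only by fractional powers of $\eta$. For example, the secular $e^2/\eta$ term in $\Delta t$ is smaller than $t_0$ in our limit but is large at comparable masses.

We have computed no waveform mismatches, and the results do not replace calibrated models at $q\lesssim10$. They do suggest that fits to the merger be written as power series in $z$ and $\bar z$, with the mass-ratio scalings of Eq. (33). Those scalings, the area law and the bound on the delay could be tested with sequences at fixed eccentricity and varying mean anomaly, such as those of [4], extended to more unequal masses.
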